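# Stretched-exponential onset of geometric response in the Pauli random-matrix ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coupling at which the geometric response of $N$ randomly interacting qubits leaves its integrable value. For the Pauli random-matrix ensemble, we prove that the onset is $\beta^*=\exp[-(c+o(1))\sqrt{N\log N}]$ with $c=\tfrac12\sqrt{3\log2}\simeq0.721$. It is neither exponential nor polynomial in $N$. At this scale the adiabatic gauge potential becomes exponentially large, and the normalized entropy of the spectral density of geometric response jumps from one to zero. We also obtain every Rényi entropy of order $q>1$ across the onset.

*Introduction.—* The norm of the adiabatic gauge potential (AGP) detects integrability breaking long before level statistics do [1,2]. Mihailescu and Poggi [3] resolved this norm over eigenstates through the spectral density of geometric response (SDGR). They found numerically that its entropy leaves a plateau and passes through a minimum. For their Pauli random-matrix ensemble (Pauli-RMT) with $N\le12$, they fitted the position of the minimum as $\beta^{\min}\sim e^{-0.51N}$. They described the onset as exponentially sensitive and left its precise scaling open.

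Fock-space arguments [4] suggest otherwise. Bulchandani, Huse and Gopalakrishnan [5] expect a polynomially small AGP onset whenever the perturbation is local in Fock space, as it is in this ensemble. Other work describes the peak of the typical susceptibility [2,6] and the role of rare resonances [7–9], using numerics and phenomenology.

Here we solve the onset problem for the Pauli-RMT at large $N$. Neither proposed scaling holds. We find the threshold with its sharp constant and show that the entropic dip is as deep as possible: the response condenses on a subexponential number of eigenstates.

*Formalism.—* Let $D=2^N$. For $H(\lambda)$ with eigenstates $|n\rangle$ and level differences $\omega_{mn}$, the regularized fidelity susceptibilities [1] are

$$\chi_n=\sum_m\frac{\omega_{mn}^2}{(\omega_{mn}^2+\mu^2)^2}\,|\langle m|\partial_\lambda H|n\rangle|^2 .$$

We allow any cutoff $\mu=D^{-1+o(1)}$, including the usual $\mu=N/D$. The AGP norm is $\|\mathcal A\|^2=D^{-1}\sum_n\chi_n$. The SDGR weights $p_n=\chi_n/\sum_m\chi_m$ have Shannon entropy $S$ and Rényi entropies $S_q=(1-q)^{-1}\log\sum_np_n^q$. The Rényi gap of Ref. [3] is $\Delta_{12}=S-S_2$.

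The ensemble is $H=H_0+\lambda H_1+\beta V$, with $\lambda>0$ fixed and

$$H_0=\nu\sum_ic_i\sigma^z_i,\qquad H_1=\nu\sum_i(c_i'\sigma_i^z+d_i\sigma_i^x),$$

$$V(u)=\nu\sum_i\sum_{\alpha=x,z}u_i^\alpha\sigma_i^\alpha+\nu'\sum_{i\ne j}\sum_{\alpha,\gamma=x,z}u_{ij}^{\alpha\gamma}\sigma_i^\alpha\sigma_j^\gamma .$$

All coefficients are independent and uniform on $[-1,1]$, and $u\in[-1,1]^M$ collects those of $V$. We take $\nu^2=3/N$ and $\nu'^2=3/[4N(N-1)]$, so each family of coefficients has unit norm in mean square. Reference [3] instead normalizes each sample, which changes the prefactors by $1+O(N^{-1/2})$. Its overall factor $\mathcal N(\beta)$ only rescales $\mu$.

Rotating each spin about the $y$ axis gives Pauli operators $X_i,Y_i,Z_i$ with

$$H_f:=H_0+\lambda H_1=\sum_ih_iZ_i,\qquad H_1=\sum_i(a_iZ_i+b_iX_i),$$

where $h_i=\nu\sqrt{(c_i+\lambda c_i')^2+\lambda^2d_i^2}$ and $a_i=\partial_\lambda h_i$. At $\beta=\mu=0$, every eigenstate has susceptibility $\chi^0=\sum_ib_i^2/4h_i^2$.

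*Onset of the response.—* We parametrize the coupling by

$$\beta_x=\exp\Big[-\sqrt{\tfrac x2\,\log D\,\log N}\Big].$$

Smaller $x$ means stronger coupling.

**Theorem.** Fix $x$. The following hold with probability tending to one as $N\to\infty$.

(a) If $x>2$, then $\chi_n=(1+o(1))\chi^0$ simultaneously for all $n$ and all $0\le\beta\le\beta_x$. In particular, $S=\log D-o(1)$ on this whole interval.

(b) If $\beta=\beta_x$ with $x>3/2$, then $\|\mathcal A\|^2=(1+o(1))\chi^0$ and $S=\log D-o(1)$. For each fixed $q>1$,

$$\frac{S_q}{\log D}=\min\Big\{1,\frac{q(2x-3)}{q-1}\Big\}+o(1).$$

(c) If $\beta=\beta_x$ with $1<x<3/2$, then $\|\mathcal A\|^2=D^{3-2x+o(1)}$ and $S/\log D=o(1)$.

(d) If $\beta=\beta_x$ with $1<x<2$, then $\max_n\chi_n=D^{4-2x+o(1)}$.

Part (a) also holds with the sample-by-sample normalization of Ref. [3]. Parts (b)–(d) are proved for the normalization above.

The onset is therefore at $x=3/2$, which is the scale $\beta^*$ of the abstract. By (a), no dip survives at $\beta=e^{-0.51N}$ or at any other exponentially small coupling. By (c), the minimum of $S/\log D$ over $\beta$ tends to zero, and the AGP norm is already exponentially large at couplings below every power of $1/N$.

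The theorem also orders the diagnostics. The first anomalous eigenstates appear at $x=2$, and $S_q$ leaves its plateau at $x=2-1/(2q)$. The normalized Rényi gap tends to $\max\{0,7-4x\}$ for $x>3/2$ and to zero for $1<x<3/2$. It therefore peaks just before the Shannon entropy collapses.

*Mechanism.—* The following picture is heuristic and guides the proof. Put

$$L=\log(1/\beta),\qquad k_*=2L/\log N,\qquad\text{so that}\quad\beta^{k_*}=D^{-x}.$$

There are about $(N/k)^k$ ways to flip $k$ spins. The smallest free energy cost first drops below $\beta$ at $k\simeq k_*$. The unflipped spins then shift this cost in $D^{1-o(1)}$ different ways, an effect related to spectral diffusion [10]. A subexponential number of these shifts bring it below $\mu$.

Each resulting pair of states is coupled at order $k_*$, with amplitude $D^{-x}$, and has $\chi\sim D^{-2x}/\mu^4=D^{4-2x}$. These pairs overtake the total background $D\chi^0$ at $x=3/2$.

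*Conclusions.—* In the Pauli-RMT, the AGP norm and the SDGR entropy share a sharp, stretched-exponential onset. The statement is asymptotic and does not dispute the data at $N\le12$, only their extrapolation. It does not cover the critical point $x=3/2$, the stronger couplings $x\le1$ where the entropy eventually recovers, or the clean spin chains of Refs. [1,3].

## End Matter

*Conventions.—* Fix $x>1$, $\beta=\beta_x$ and a sufficiently small $\eta>0$. Set

$$\kappa=\beta^{1-\eta},\quad r=\beta^{1-\eta/2},\quad K=\lfloor(1-2\eta)k_*\rfloor,\quad v=\kappa^K,\quad\delta=\sqrt\eta .$$

Constants $C$ may depend on $\lambda,x,\eta$ and change from line to line. The constant in an exponent $O(\eta)$ depends only on $x$. All estimates are for large $N$, and "w.h.p." means with probability tending to one.

Since $k_*\asymp\sqrt{N/\log N}$, the factors $N^C$, $\beta^{-C}$ and $N^{Ck_*}$ are all $D^{o(1)}$. Also $v=D^{-x+O(\eta)}\ll\mu$.

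*Resonant weights.—* The Supplemental Material proves the following.

**Proposition.** W.h.p. over $H_0,H_1$, we have $1\le\chi^0\le N^C$, and there are weights $\psi_n\ge0$, with sum $\Psi$, that have two properties.

(P1) For every $u$ and every coupling in $[0,\beta]$,

$$|\sqrt{\chi_n}-\sqrt{\chi^0}|\le\sqrt{\psi_n}+\beta^{1/2},\qquad|\sqrt{\chi_n}-\sqrt{\psi_n}|\le N^C,\qquad\psi_n\le D^{4-2x+O(\eta)} .$$

(P2) At coupling $\beta$, w.h.p. over $u$, we have $\Psi=D^{4-2x+O(\eta)}$. Moreover, a set $\mathcal J$ of at most $D^{3\delta}$ eigenstates satisfies $\sum_{n\notin\mathcal J}\psi_n\le D^{-\delta/2}\Psi$.

*Proof of the theorem.—* Part (a) follows from (P1) with $\eta$ small.

For $x>3/2$, the Proposition gives $\sum_n(\sqrt{\chi_n}-\sqrt{\chi^0})^2\le2\Psi+2D\beta\le3D\beta$. By Cauchy–Schwarz, $\sum_n|\chi_n-\chi^0|\le C\beta^{1/2}D\chi^0$. This proves the claim on the AGP norm. It also puts $p_n$ within total variation distance $\epsilon=C\beta^{1/2}$ of the uniform law. The continuity bound $|S-\log D|\le\epsilon\log D-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)$ [11] then gives $S=\log D-o(1)$.

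For $x<3/2$, we have $\Psi\gg N^CD$, so $\sum_n\chi_n=(1+o(1))\Psi$. The SDGR weight outside $\mathcal J$ is $o(1)$. Hence $S\le\log2+\log|\mathcal J|+o(\log D)$. Letting $\eta\to0$ proves (c).

Part (d) follows from $\Psi/(2|\mathcal J|)\le\max_n\psi_n\le\Psi$.

Finally, let $x>3/2$ and $q>1$. Then $\sum_n\chi_n^q\le N^CD+C\Psi^q$. The same sum is at least $\max_n\chi_n^q$, and at least $D^{1-o(1)}$ by Jensen's inequality. It therefore equals $D^{\max\{1,\,q(4-2x)\}+o(1)}$, which completes (b). ∎

## Supplemental Material

- Section S.I locates the first resonance of the free fields.
- Section S.II constructs a normal form.
- Section S.III isolates the resonant response and proves (P1).
- Section S.IV counts nearly degenerate levels.
- Section S.V produces a resonant pair with a large matrix element.
- Section S.VI proves (P2).

We use two standard facts about log-concave densities on the line. A density with variance $\sigma^2$ is at most $1/\sigma$ [12]. Weak convergence to a Gaussian implies uniform convergence of the densities [13]. Sums of independent uniform variables are log-concave, so they obey a local central limit theorem (CLT) whenever they obey the ordinary one. The second-moment arguments follow the method used for random number partitioning [14].

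### S.I. Resonances of the free fields

For $m\in\{0,\pm1\}^N$, let $|m|$ be the size of its support.

**Lemma 1.** W.h.p., $1\le\chi^0\le N^C$ and:

1. $|h\cdot m|\ge N^{-|m|-1}$ for $0<|m|\le K$.
2. $|h\cdot m|\ge\kappa$ for $0<|m|\le K$.
3. Some $m$ with $|m|=k=(1+\eta)k_*+O(1)$ has $|h\cdot m|\le\beta^{1+\eta/2}$ and $a\cdot m\ge1/N$.

*Proof.* The variable $h_i/\nu$ is the length of a bounded planar vector with bounded density. Hence

$$\Pr(|h\cdot m|\le\epsilon)\le C\sqrt N\,\epsilon. \tag{S1}$$

At most $(2N)^j/j!$ vectors have $|m|=j$, so a union bound gives item 1. At most $(2eN/K)^K=\beta^{-1+2\eta+o(1)}$ vectors have $|m|\le K$, which gives item 2. The upper bound on $\chi^0$ follows from item 1, and the lower bound from the law of large numbers.

For item 3, fix a small $t_0=t_0(\lambda)>0$. Consider spins with $c_i\in[\frac12,\frac34]$, $|c_i'|\in[t_0,2t_0]$ and $|d_i|\le t_0^2$. For them, $a_i$ has the sign of $c_i'$ and $|a_i|\ge\nu t_0/2$. Given $c_i'$ and $d_i$, the density of $h_i/\nu$ is bounded below on $[0.6,0.65]$. By rejection sampling, we obtain w.h.p. order $N$ spins of each sign whose $h_i/\nu$ are independent and uniform on this interval.

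Take $k$ even, and form $k/2$ disjoint groups of each sign, each of size $n\asymp N/k$. Choose one spin from every group and set $m_i=\operatorname{sgn}a_i$. Then $a\cdot m\ge1/N$, and $h\cdot m/\nu$ is a sum of $k$ independent centered uniform variables.

By the local CLT, each choice satisfies $|h\cdot m|\le\beta^{1+\eta/2}$ with probability $P\asymp\beta^{1+\eta/2}/(\nu\sqrt k)$. There are $n^k=\beta^{-1-\eta+o(1)}$ choices, so the mean number of successes diverges.

Disjoint choices are independent. Two choices sharing $j$ spins, with $0<j<k$, both succeed with probability at most $CP^2\sqrt{k/(k-j)}\le CP^2\sqrt{j+1}$. Such pairs form a fraction at most $(k/n)^j/j!$ of all pairs. Since $k/n\to0$, the variance is negligible against the squared mean, and Chebyshev's inequality applies. ∎

*Sample-by-sample normalization.* Part (a) uses only items 1 and 2, the bounds on $\chi^0$, and polynomial bounds on the coefficients. It therefore suffices to check (S1).

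Let $I=\operatorname{supp}m$ and condition on the coefficients outside $I$. In each of the families $c,c',d$, their sum of squares $\varrho^2$ is w.h.p. at least $N/4$, simultaneously for all $|I|\le K$. The normalized coefficients $z$ on $I$ lie in $[-1/\varrho,1/\varrho]^{|I|}$. Their density is at most $(\varrho/2)^{|I|}(1-|z|^2)^{-|I|/2-1}$, which is at most $C(\varrho/2)^{|I|}$ because $K^2\le N$. Their law is thus dominated by a constant times an independent uniform law, and (S1) holds on this event.

From now on we fix fields satisfying Lemma 1.

### S.II. Normal form

We work in the $Z$ basis $|s\rangle$, $s\in\{\pm1\}^N$, with Hamming distance $|s-t|$. Let $\|B\|_\kappa$ be the largest row or column sum of $|B_{st}|\kappa^{-|s-t|}$. This norm is submultiplicative and dominates the operator norm $\|B\|$.

Let $W$ be a complex combination of one- and two-site strings of $X$ and $Z$, and let $|W|$ be the sum of the moduli of its coefficients. The construction below combines a Schrieffer–Wolff expansion [15] with the elimination of nonresonant transitions, as in Ref. [16].

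**Lemma 2.** For $|W|<r$ there is a holomorphic $U(W)$, orthogonal for real $W$, such that

$$U(H_f+W)U^{-1}=E+R .$$

Here $E$ is diagonal, $R_{st}=0$ for $|s-t|\le K$, and

$$\|R\|_\kappa\le1,\qquad\|E-H_f-\operatorname{diag}W\|+\|U-1-G_1(W)\|\le N^Cr^2 .$$

The matrix $G_1(W)$ is the off-diagonal solution of $[H_f,G_1]=W-\operatorname{diag}W$. In particular, $\|R\|\le v$.

*Proof. Step 1.* Let $p=\lceil18/\eta\rceil$ and $G=\sum_{j\le p}G_j$, with $G_j$ homogeneous of degree $j$ in $W$. Expand

$$e^G(H_f+W)e^{-G}=H_f+\sum_{j\ge1}T_j$$

by degree. Then $T_j$ equals $[G_j,H_f]$ plus nested commutators involving only earlier generators. For $j\le p$, choose the off-diagonal matrix $G_j$ to make $T_j$ diagonal. Thus $T_1=\operatorname{diag}W$.

Strings with disjoint supports commute. Commuting with $H_f$, or inverting that operation, does not enlarge supports. By induction, $G_j$ and $T_j$ are sums of strings on at most $j+1$ sites.

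By item 1 of Lemma 1, the denominators in $G$ are at least $N^{-p-2}$. So $\|G_j\|_1\le(N^C|W|)^j$, where $\|\cdot\|_1$ is the above norm with $\kappa=1$. Cauchy's estimate on a ball $|W|\le N^{-C}$ extends this bound to every $T_j$. Therefore

$$\|T_j\|_\kappa\le\kappa^{-j-1}(N^Cr)^j\le\beta^{-1+j\eta/3}.$$

The transformed Hamiltonian is $H'=H_f+T_d+T$. Here $T_d=\sum_{j\le p}T_j$ is diagonal with $\|T_d\|\le2r$, and $\|T\|_\kappa\le\beta^5$.

*Step 2.* Let $\Pi$ keep the matrix entries with $0<|s-t|\le K$. We seek $G'=\Pi G'$ with $\Pi(e^{G'}H'e^{-G'})=0$. This equation reads

$$[H_f,G']=\Pi\big(T+F(G')\big),\qquad F(G')=e^{G'}H'e^{-G'}-H'-[G',H_f].$$

By item 2 of Lemma 1, the inverse of $[H_f,\cdot\,]$ on the range of $\Pi$ has norm at most $1/\kappa$. On the ball $\|G'\|_\kappa\le\beta^3$, the map $F$ has Lipschitz constant at most $C(r+\beta^3\sqrt N)\le Cr$.

The associated fixed-point map thus has Lipschitz constant $C\beta^{\eta/2}$ and sends $0$ to a matrix of norm at most $\beta^4$. Its iterates converge uniformly. They are holomorphic in $W$, and real antisymmetric for real $W$, as is $G$.

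Set $U=e^{G'}e^G$. Then $\|E+R-H_f-T_d\|_\kappa\le\beta^2$, and the stated bounds follow. ∎

### S.III. The resonant part of the response

Take any real $W$ with $|W|\le r/2$. This includes the interaction at every coupling in $[0,\beta]$. Changing $\lambda$ adds a multiple of $H_1$ to $W$, and a dot denotes the derivative in that direction.

Put $\tilde H=E+R$, $\mathcal L=[\tilde H,\cdot\,]$ and $\Omega=\dot UU^{-1}$. Differentiating Lemma 2 gives

$$UH_1U^{-1}=\dot E+\dot R+\mathcal L\Omega. \tag{S2}$$

Cauchy's estimate gives

$$\dot E=\sum_ia_iZ_i+O(N^Cr),\qquad\|\dot R\|\le N^Cv/\beta,\qquad\Omega=\Omega_0+O(N^Cr),$$

where $\Omega_0=G_1(H_1)=i\sum_j(b_j/2h_j)Y_j$.

Now let $|n\rangle$ denote the eigenstates of $\tilde H$. Then $\chi_n=\|A|n\rangle\|^2$ with $A=\mathcal L(\mathcal L^2+\mu^2)^{-1}UH_1U^{-1}$. Since $\mathcal L\dot E=[R,\dot E]=:B$, Eq. (S2) splits $A$ into

$$A_{\rm res}=\frac1{\mathcal L^2+\mu^2}B,\qquad A_{\rm reg}=\Omega-\frac{\mu^2}{\mathcal L^2+\mu^2}\Omega+\frac{\mathcal L}{\mathcal L^2+\mu^2}\dot R .$$

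Define $\psi_n=\|A_{\rm res}|n\rangle\|^2$.

A function $f(\mathcal L)$ multiplies matrix entries in the eigenbasis, so

$$\|(f(\mathcal L)B')|n\rangle\|\le\sup|f|\;\|B'|n\rangle\|\quad\text{for any matrix }B'. \tag{S3}$$

Applied to $|n\rangle$, the last term of $A_{\rm reg}$ therefore has norm at most $\|\dot R\|/\mu$, which is exponentially small.

For the middle term, note that $\Omega_0=[H_f,\sum_jb_jX_j/4h_j^2]$ and $\|\tilde H-H_f\|\le N^Cr$. Hence $\Omega=\mathcal L\Omega'+O(N^Cr)$ with $\|\Omega'\|\le N^C$. By (S3), this term contributes at most $N^C(\mu+r)$.

For $i\ne j$, item 1 of Lemma 1 shows that $Y_iY_j$ is the commutator of $H_f$ with a matrix of norm at most $N^C$. Commutators with $\tilde H$ have zero expectation in $|n\rangle$, so $\langle n|Y_iY_j|n\rangle=O(N^Cr)$. It follows that $\|\Omega_0|n\rangle\|^2=\chi^0+O(N^Cr)$.

Altogether, $\|A_{\rm reg}|n\rangle\|$ is within $\beta^{1/2}$ of $\sqrt{\chi^0}$. Finally,

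$$B_{st}=R_{st}(\dot E_t-\dot E_s),\qquad|B_{st}|\le N^C\kappa^{|s-t|},\qquad\|B\|\le N^Cv. \tag{S4}$$

By (S3), $\psi_n\le N^Cv^2/\mu^4=D^{4-2x+O(\eta)}$. The triangle inequality completes (P1).

### S.IV. Counting nearly degenerate levels

From now on $W=\beta V(u)$. The spin rotations act orthogonally on each one-site and two-site block of $u$. Therefore

$$\operatorname{diag}V=\nu\sum_iy_iZ_i+\nu'\sum_{i\ne j}J_{ij}Z_iZ_j,$$

where the $y_i$ and $J_{ij}$ are unit linear forms in disjoint blocks. They are independent, symmetric and log-concave, with variance $1/3$.

Let $\Delta_{st}=E_s-E_t$, and let $\ell_{st}(u)$ be the same difference for $H_f+\beta\operatorname{diag}V(u)$. Lemma 2 and Cauchy's estimate give, for complex $u$ with $|u|\le\beta^{-\eta/3}$,

$$|\Delta_{st}-\ell_{st}|+|\nabla(\Delta_{st}-\ell_{st})|\le N^C\beta^{2-\eta}. \tag{S5}$$

**Lemma 3.** Freeze any subset of the coordinates of $u$. Consider one or two differences $\Delta_a$, with affine parts $\ell_a$. Suppose there are vectors $e_a$ in the free coordinates with $e_a\cdot\nabla\ell_b=\delta_{ab}$ and $|e_a|\le N^C/\beta$. Then, uniformly over Borel sets $\mathcal B$,

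$$(1-o(1))\Pr\nolimits_-(\ell\in\mathcal B)\le\Pr(\Delta\in\mathcal B)\le(1+o(1))\Pr\nolimits_+(\ell\in\mathcal B).$$

Under $\Pr_\pm$, the free coordinates are uniform on their cube $Q$ dilated by $1\pm\tau$, where $\tau=\beta^{1/2}$.

*Proof.* The map $\Phi(u)=u+\sum_a(\Delta_a-\ell_a)(u)\,e_a$ satisfies $\ell_a\circ\Phi=\Delta_a$. By (S5), it is $\tau$-close to the identity in $C^1(Q)$. It is therefore injective, with Jacobian $1+o(1)$, and $\Phi(Q)\subset(1+\tau)Q$.

For $z\in(1-\tau)Q$, the map $u\mapsto z+u-\Phi(u)$ is a contraction of $Q$. Hence $(1-\tau)Q\subset\Phi(Q)$. Changing variables and using $(1\pm\tau)^M\to1$ proves the claim. ∎

The form $\ell_{st}$ contains the term $\beta\nu\sum_i(s_i-t_i)y_i$. For distinct $s,t,t'$, the integer vectors $s-t$ and $s-t'$ are nonzero and have different supports, so they have a nonzero $2\times2$ minor. The corresponding $y_i$ supply both the vectors $e_a$ and a density bound for the affine parts. Lemma 3 then gives

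$$\text{density of }\Delta_{st}\le N^C/\beta,\qquad\text{density of }(\Delta_{st},\Delta_{st'})\le N^C/\beta^2. \tag{S6}$$

### S.V. A resonant pair with a large matrix element

Take $m$ from item 3 of Lemma 1, with support $I$ of size $k$. Consider the $2^{N-k}$ configurations $s$ that equal $m$ on $I$. For each, let $t$ be $s$ with all spins in $I$ flipped, and abbreviate $\Delta_s=\Delta_{st}$ and $\ell_s=\ell_{st}$.

**Lemma 4.** W.h.p., some such $s$ has $|\Delta_s|\le1/D$ and $|R_{st}|\ge D^{-x-O(\eta)}$.

*Proof. Step 1: many configurations are resonant.* We have

$$\ell_s=\xi+2\beta\nu'\sum_{j\notin I}s_j\Gamma_j,$$

$$\xi=2h\cdot m+2\beta\nu\sum_{i\in I}m_iy_i,\qquad\Gamma_j=\sum_{i\in I}m_i(J_{ij}+J_{ji}).$$

Freeze all coordinates except the blocks linking $I$ to its complement. This fixes $\xi$. The conditional variance of $\ell_s$ is $\sigma^2\asymp\beta^2k/N$. Since $\mathbb E\xi^2\le C\sigma^2$, we have $|\xi|\le\Lambda\sigma$ with probability at least $1-C/\Lambda^2$. Fix $\Lambda$ and assume this bound.

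Let $n_{\rm res}$ count the $s$ with $|\Delta_s|\le1/D$, and let $\rho$ be the centered Gaussian density of variance $\sigma^2$. By Lemma 3 and the local CLT, each $s$ is counted with probability $(1+o(1))\,2\rho(\xi)/D$. The conditional mean of $n_{\rm res}$ is thus of order $2^{-k}/\sigma$. This diverges because $k=o(L)$.

Take two configurations $s,s'$ that are neither equal nor opposite outside $I$. Then

$$(\ell_s,\ell_{s'})=(\xi+\zeta_++\zeta_-,\ \xi+\zeta_+-\zeta_-),$$

where $\zeta_+$ and $\zeta_-$ sum over the sites at which they agree and disagree. These sums involve disjoint blocks. They are therefore independent, and Lemma 3 applies. The joint density is always at most $C\sqrt N/\sigma^2$.

Apart from a fraction $e^{-N^{1/3}/C}$ of the pairs, the number of agreements is $(N-k)/2+O(N^{2/3})$. For these pairs, both $\zeta_\pm$ have variance $(1+o(1))\sigma^2/2$. The local CLT then gives the joint density $(1+o(1))\rho(\xi)^2$ on $[-1/D,1/D]^2$.

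Equal or opposite configurations add at most twice the mean to the second moment. The variance of $n_{\rm res}$ is therefore negligible against its squared mean. Since $\sigma=o(\beta)$ and $\Lambda$ is arbitrary, w.h.p.

$$n_{\rm res}\ge2^{-k}/\beta. \tag{S7}$$

*Step 2: the amplitude on the resonant surface.* We must rule out that $R_{st}$ is small precisely where $\Delta_s$ vanishes.

Fix $s$, and label two sites of $I$ as $1$ and $2$. Let $e$ be the unit vector with $V(e)=\nu Z_1$, and write $u=u'+ye$ with $u'\perp e$. The coefficient of $y$ in $\ell_s$ is $\pm2\beta\nu$.

By (S5) and the contraction principle, the equation $\Delta_s=0$ has a holomorphic solution $y=\varphi(u')$ for complex $|u'|\le\beta^{-\eta/4}$. It is real for real $u'$ and satisfies $|\varphi|\le N^C(1+|u'|)$. Define

$$f(u')=R_{st}\big(u'+\varphi(u')e\big),\qquad|f|\le1 .$$

We compute a derivative of $f$ at one solvable point. Let $I'=I\setminus\{1,2\}$ and $g=\beta\nu'/N$. Choose $u_*'$ with

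$$\beta V(u_*')=g\sum_{j\in I'}Z_1X_j,\qquad|u_*'|\le\tfrac12 .$$

The operators $Z_l$ (all $l$), together with $Z_1X_j$ and $Z_1Y_j$ ($j\in I'$), span a Lie algebra. It is preserved by $\Pi$, by taking diagonal parts, and by the inverse of $[H_f,\cdot\,]$. At $u_*'+\varphi(u'_*)e$, the whole construction of Lemma 2 stays inside this algebra.

Its elements flip at most one spin, so $R=0$ at this point. Moreover $U=\prod_{j\in I'}e^{i\theta_jZ_1Y_j}$, and diagonality forces $|\tan2\theta_j|=g/h_j$.

Let $e'$ be a unit vector with $V(e')=\nu'X_1X_2$. To differentiate $f$ along $e'$, use the analogue of (S2) for that direction. The commutator term has zero $(s,t)$ entry, because $R=0$ and $E_s=E_t$. The variation of $\varphi$ adds a multiple of $UZ_1U^{-1}=Z_1$, which is diagonal. Hence

$$|\partial_{e'}f(u_*')|=\beta\nu'\,|\langle s|UX_1X_2U^{-1}|t\rangle|=\beta\nu'\prod_{j\in I'}|\sin2\theta_j|\ge g^{k-1}=D^{-x+O(\eta)} .$$

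*Step 3: the amplitude is rarely small.* Let $\mathcal K$ be the projection of $[-1,1]^M$ onto $e^\perp$. It is convex, contains the unit ball, and lies in the ball of radius $\sqrt M$. Its volume is $2^{M-1}\sum_i|e_i|\le2^M$.

Let $f_d$ be the Taylor polynomial of $f$ at $0$ of degree $d=\lceil10k_*/\eta\rceil$. On the complex ball of radius $\sqrt M$,

$$|f-f_d|\le2(\sqrt M\beta^{\eta/4})^{d+1}\le D^{-2x}.$$

By Cauchy's estimate, the same bound holds for $\partial_{e'}(f-f_d)$ at $u_*'$. Markov's polynomial inequality on the segment $u_*'+[-\frac12,\frac12]e'$ gives $|\partial_{e'}f_d(u_*')|\le2d^2\sup_{\mathcal K}|f_d|$. Thus $\sup_{\mathcal K}|f_d|\ge D^{-x-O(\eta)}$.

We now use the Brudnyi–Ganzburg inequality [17]. For a real polynomial $f_d$ of degree at most $d$, a convex body $\mathcal K$ of dimension at most $M$, and a measurable $\mathcal K_0\subset\mathcal K$, it states that

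$$\sup_{\mathcal K}|f_d|\le\Big(\frac{4M\operatorname{vol}\mathcal K}{\operatorname{vol}\mathcal K_0}\Big)^d\sup_{\mathcal K_0}|f_d| .$$

Let $\mathcal K_0$ be the set where $|f_d|\le D^{-\eta}\sup_{\mathcal K}|f_d|$. Its relative volume is at most $4MD^{-\eta/d}\le\beta^{\eta'}$, where $\eta'=\eta^2/(20x)$.

If $|\Delta_s(u)|\le1/D$, then $|y-\varphi(u')|\le N^C/(\beta D)$. Since $|R_{st}|\le\kappa^k$ on the complex domain, Cauchy's estimate gives $|R_{st}(u)-f(u')|\le D^{-x-1+O(\eta)}$. So a resonant $s$ has the required amplitude unless $u'\in\mathcal K_0$.

By Fubini's theorem, $s$ is resonant with $u'\in\mathcal K_0$ with probability at most $N^C\beta^{\eta'-1}/D$. Summing over $s$ and applying Markov's inequality, w.h.p. there are at most $2^{-k}\beta^{\eta'/2-1}$ such exceptions. This is less than the count (S7). ∎

### S.VI. Size and concentration of the response

Let $\mathcal L_0=[E,\cdot\,]$. In both the operator norm and the Hilbert–Schmidt (HS) norm, $\mathcal L-\mathcal L_0$ acts with norm at most $2v\le\mu$. In both norms, the resolvents $(\mathcal L\pm i\mu)^{-1}$ and $(\mathcal L_0\pm i\mu)^{-1}$ are bounded by $1/\mu$, since they are integrals of unitary conjugations against $e^{-\mu t}$.

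*Lower bound.* The resolvent identity gives

$$\|A_{\rm res}-(\mathcal L_0^2+\mu^2)^{-1}B\|\le4v\|B\|/\mu^3\le D^{3-2x+O(\eta)} .$$

For the pair of Lemma 4, $\dot E_s-\dot E_t=2a\cdot m+O(N^Cr)\ge1/N$. Hence $|B_{st}|/(\Delta_{st}^2+\mu^2)\ge D^{2-x-O(\eta)}$. This dominates the error because $x>1$. Therefore

$$\Psi=\|A_{\rm res}\|_{\rm HS}^2\ge D^{4-2x-O(\eta)} .$$

*Upper bound.* For any matrix $B'$, the resolvent identity also gives

$$\|(\mathcal L^2+\mu^2)^{-1}B'\|_{\rm HS}^2\le\frac4{\mu^2}\sum_{s,t}\frac{|B'_{st}|^2}{\Delta_{st}^2+\mu^2}. \tag{S8}$$

By (S6), $\mathbb E(\Delta_{st}^2+\mu^2)^{-1}\le N^C/(\beta\mu)$. The entries of $B$ vanish for $|s-t|\le K$, and at most $N^j$ configurations lie at distance $j$ from $s$. With (S4), this yields $\mathbb E\Psi\le D^{1+o(1)}v^2/\mu^3$. So w.h.p. $\Psi\le D^{4-2x+O(\eta)}$.

*Concentration.* Set $w=\mu D^\delta$. Call a pair close if $0<|s-t|\le2k_*$ and $|\Delta_{st}|\le w$. Write $B=B_c+B_f$, where $B_c$ keeps the entries of close pairs. Split $A_{\rm res}=A_c+A_f$ accordingly. By (S4), (S6) and (S8),

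$$\mathbb E\|A_f\|_{\rm HS}^2\le\frac{D^{1+o(1)}}{\mu^2}\Big(\frac{v^2}w+\frac{\kappa^{4k_*}}\mu\Big)\le D^{4-2x-\delta+O(\eta)} .$$

Let $\mathcal S$ be the set of configurations in close pairs. Let $\mathcal T$ be the set of $t'$ with $|\Delta_{st'}|\le2w$ for some $s\in\mathcal S$. The two bounds in (S6) give

$$\mathbb E|\mathcal S|\le D^{\delta+o(1)},\qquad\mathbb E|\mathcal T\setminus\mathcal S|\le D^{2+o(1)}w^2=D^{2\delta+o(1)} .$$

Let $\mathcal J$ consist of the eigenstates of $\tilde H$ whose energy is within $w$ of some $E_s$ with $s\in\mathcal S$. Since $\|R\|\le w$, Weyl's inequality gives $|\mathcal J|\le|\mathcal T|$. This is w.h.p. at most $D^{3\delta}$.

For $s\in\mathcal S$, the bound $\|(\tilde H-E_s)|s\rangle\|\le v$ implies

$$\sum_{n\notin\mathcal J}|\langle s|n\rangle|^2\le v^2/w^2\le D^{-2\delta}.$$

The matrix $B_c$ is supported on $\mathcal S$, and its row and column sums are at most $N^Cv$. By (S3), w.h.p.

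$$\sum_{n\notin\mathcal J}\|A_c|n\rangle\|^2\le N^Cv^2\mu^{-4}\,|\mathcal S|\,D^{-2\delta}\le D^{4-2x-\delta+O(\eta)} .$$

Adding the contribution of $A_f$ gives $\sum_{n\notin\mathcal J}\psi_n\le D^{4-2x-\delta+O(\eta)}$ w.h.p. Since $\delta=\sqrt\eta\gg\eta$, the lower bound on $\Psi$ shows that this is at most $D^{-\delta/2}\Psi$. This proves (P2). ∎

## References

[1] M. Pandey, P. W. Claeys, D. K. Campbell, A. Polkovnikov, and D. Sels, Phys. Rev. X **10**, 041017 (2020).

[2] T. LeBlond, D. Sels, A. Polkovnikov, and M. Rigol, Phys. Rev. B **104**, L201117 (2021).

[3] G. Mihailescu and P. M. Poggi, arXiv:2608.11309.

[4] B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[5] V. B. Bulchandani, D. A. Huse, and S. Gopalakrishnan, Phys. Rev. B **105**, 214308 (2022).

[6] J. Pawłowski, L. Vidmar, M. Mierzejewski, and P. Łydżba, arXiv:2611.41160.

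[7] D. Sels and A. Polkovnikov, arXiv:2009.04501.

[8] S. J. Garratt and S. Roy, arXiv:2202.10482.

[9] A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, arXiv:2107.05642.

[10] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, arXiv:1611.02681.

[11] K. M. R. Audenaert, J. Phys. A **40**, 8127 (2007).

[12] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[13] M. Cule and R. Samworth, Electron. J. Stat. **4**, 254 (2010).

[14] C. Borgs, J. Chayes, and B. Pittel, Random Struct. Algorithms **19**, 247 (2001).

[15] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[17] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
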